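# Boundary layers and interfaces in stationary ergodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic systems with bounded measurable, stationary ergodic coefficients near boundaries and interfaces. First, we prove that half-space and interface correctors exist, and that large-scale $C^{1,\alpha}$ regularity holds, without any quantification of ergodicity. Second, for symmetric coefficients, we homogenize the Dirichlet problem with oscillating $L^2$ data in Lipschitz domains. This is the counterpart of the Gérard-Varet–Masmoudi theorem for general ergodic media. Third, when the correctors are stationary, we identify the effective boundary and transmission laws of order $\varepsilon$ on curved surfaces, and the first-order correction to Dirichlet eigenvalues.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $m\ge1$. Let $(\Omega,\mathbb P)$ be a standard probability space with a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\mathbb R^d}$. We identify a random variable $F$ with the field $F(x)=F(\tau_x\omega)$. A *medium* is a random linear map $a$ of $\mathbb R^{m\times d}$ with
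$$p\cdot ap\ge\lambda|p|^2,\qquad |ap|\le|p|.\tag{1}$$

We use the following classical facts [PV, JKO].

- For each $p$ there is a mean-zero, curl-free field $\nabla\phi_p\in L^2(\Omega)$ such that $a(p+\nabla\phi_p)$ is divergence-free.
- The tensor $\bar ap=\mathbb E[a(p+\nabla\phi_p)]$ satisfies $p\cdot\bar ap\ge\lambda|p|^2$ and $|\bar a|\le1/\lambda$. The adjoint $a^*$ homogenizes to $\bar a^*$.
- If $v_\varepsilon\in H^1_0(D)$ solves $-\nabla\cdot a(\cdot/\varepsilon)\nabla v_\varepsilon=f$, its gradient and flux converge weakly, almost surely, to those of the homogenized solution $\bar v$. Also $\nabla v_\varepsilon-(I+\nabla\phi(\cdot/\varepsilon))\nabla\bar v\to0$ in $L^2(D\times\Omega)$.

A unit vector $n$ is *resonant* if some nonconstant random variable is invariant under all $\tau_z$ with $z\perp n$. A mixing action has no resonant directions. For periodic media they are the rational directions. In general there are at most countably many (cf. [PS]). Indeed, a mean-zero invariant function has spectral measure on $\mathbb Rn\setminus\{0\}$, so different lines give orthogonal functions.

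A Lipschitz surface is *nonresonant* if its normal is nonresonant almost everywhere. The boundary of a strictly convex domain is always nonresonant. For mixing actions every Lipschitz surface is.

### 1.2 Previous results

**Regularity.** In the interior, Gloria, Neukamm and Otto [GNO1] proved large-scale $C^{1,\alpha}$ regularity under ergodicity alone. At boundaries and interfaces, all results known to me require a rate.

- Fischer and Raithel [FR] construct the half-space Dirichlet corrector if $\sum_k k\,\delta_{2^k}^{1/3}<\infty$, where $\delta_R$ measures the sublinearity of the whole-space correctors. Raithel [R] treats the Neumann problem.
- Josien and Raithel [JR] treat a flat interface, assuming an algebraic rate.
- See also [AL, Z3] for periodic media, [AS] for almost periodic media under a Dini condition, and [AKM, BFJR2] for curved boundaries under quantitative mixing.

**Oscillating Dirichlet data.** Gérard-Varet and Masmoudi [GM] homogenized this problem for smooth periodic coefficients in smooth uniformly convex domains. Formulas, better rates and domains of finite type are treated in [P, AKMP, SZ, Z1, M]. Periodic eigenvalue expansions are in [MV, Z2].

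Random data for nonoscillating operators in nondivergence form are treated in [FKS]. For random coefficients, Bella, Fischer, Josien and Raithel [BFJR1] prove nearly optimal decay of the gradient of the half-space boundary layer. They assume $d\ge3$, a spectral gap and Hölder coefficients, and they describe the fluctuating Dirichlet problem as largely unexplored. I know of no result identifying its limit in a bounded domain, even for finite range of dependence.

### 1.3 Results

Let $\Gamma=\{x_d=0\}$; other hyperplanes are obtained by rotation. Let $a_\pm$ be media. Let $a(x,\omega)$ satisfy (1) and
$$a=a_\pm\ \text{ on }\{\pm x_d>1\},\qquad a(x+z,\omega)=a(x,\tau_z\omega)\ \text{ for }z\in\Gamma.$$
Put $\bar a=\bar a_\pm$ on $\{\pm x_d>0\}$. We consider $\nabla\cdot a\nabla u=0$ in $U$ in three cases:

- **(T)** $U=\mathbb R^d$;
- **(D)** $U=\{x_d>0\}$, with $u=0$ on $\Gamma$;
- **(N)** $U=\{x_d>0\}$, with $(a\nabla u)e_d=0$ on $\Gamma$.

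A *solution in a ball $B$* is a weak solution in $H^1(B\cap U)$ satisfying the condition on $B\cap\Gamma$. An *entire* solution is a solution in every ball. Let $\mathcal P$ be the space of solutions of the homogenized problem that are linear on each side of $\Gamma$. For $x\in\Gamma$ write
$$\|F\|_{x,r}^2=r^{-d}\int_{B_r(x)\cap U}|F|^2,\qquad \operatorname{osc}_{x,r}u=\frac1r\inf_c\|u-c\|_{x,r},$$
where only $c=0$ is allowed in case (D). We omit $x$ when $x=0$.

**Theorem 1 (no rate is needed).** *In each of the three cases, almost surely:*

*(a) For every $P\in\mathcal P$ there is an entire solution $u_P$ with $\operatorname{osc}_R(u_P-P)\to0$ as $R\to\infty$. Its gradient is unique.*

*(b) Put $\operatorname{Exc}_r u=\min_P\|\nabla u-\nabla u_P\|_r$. For every $\alpha\in(0,1)$ there is a random $r_*<\infty$ such that, for $r_*\le r\le R$ and every solution $u$ in $B_R$,*
$$\operatorname{Exc}_ru\le C(r/R)^\alpha\operatorname{Exc}_Ru,\qquad \|\nabla u\|_r\le C\|\nabla u\|_R,$$
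*with $C=C(d,m,\lambda,\alpha)$.*

*(c) Every entire solution with $\|\nabla u\|_R=O(R^\alpha)$ for some $\alpha<1$ satisfies $\nabla u=\nabla u_P$ for some $P$.*

Symmetry is not assumed. The proof uses only the ergodicity of each of $a_\pm$, so it covers any two independent ergodic media.

*Remark.* Sublinearity of the whole-space correctors does not by itself imply (b). In the plane take $X(x)=(x_1,x_2+|x_1|/\log(e+|x_1|))$, and let $a$ be a constant multiple of $(DX^TDX)^{-1}$. Solutions are harmonic functions of $X$, and the correctors are sublinear. By Ahlfors' distortion theorem, the positive solution of (D) grows at least like $r(\log r)^{2/\pi}$.

In the next two theorems, $a=a^*$ is a single medium and $D$ is a bounded Lipschitz domain with outer normal $n$. We write $\partial_a$ and $\partial_{\bar a}$ for the conormal derivatives associated with $a(\cdot/\varepsilon)$ and $\bar a$.

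**Theorem 2 (Rellich estimate in expectation).** *Let $f\in L^2(D)$ be deterministic, and let $v_\varepsilon\in H^1_0(D)$ solve $-\nabla\cdot a(\cdot/\varepsilon)\nabla v_\varepsilon=f$. For all $\varepsilon,h>0$,*
$$\mathbb E\int_{\partial D}|\partial_av_\varepsilon|^2+\frac1h\,\mathbb E\int_{\{\operatorname{dist}(\cdot,\partial D)<h\}}|\nabla v_\varepsilon|^2\le C(D,m,\lambda)\int_D|f|^2.\tag{2}$$
*For each $\varepsilon$, almost surely, the solution map $H^{1/2}(\partial D)\to H^1_{\rm loc}(D)$ of the Dirichlet problem extends continuously to $L^2(\partial D)$.*

Solutions with $L^2$ data are understood through this extension. For periodic Hölder coefficients, uniform Rellich estimates are due to Kenig and Shen [KS].

**Theorem 3 (oscillating Dirichlet problem).** *(a) For each nonresonant $n$ there is $\pi_n\in L^2(\Omega;\mathbb R^{m\times m})$ with the following property. In case (D) on $\{y\cdot n<0\}$, the solution $u_P$ has conormal derivative $\pi_n(\tau_z\omega)\,(\bar a\nabla P)n$ at $z\in n^\perp$. Moreover $\mathbb E\pi_n=I$, $\mathbb E|\pi_n|^2\le C(d,m,\lambda)$, and $n\mapsto\pi_n$ is weakly continuous.*

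*(b) Let $\partial D$ be nonresonant and $g\in L^2(\partial D\times\Omega;\mathbb R^m)$. Let*
$$\nabla\cdot a(x/\varepsilon)\nabla u_\varepsilon=0\ \text{ in }D,\qquad u_\varepsilon=g(x,\tau_{x/\varepsilon}\omega)\ \text{ on }\partial D,$$
$$\nabla\cdot\bar a\nabla\bar u=0\ \text{ in }D,\qquad \bar u=\bar g(x):=\mathbb E\big[\pi_{n(x)}^Tg(x,\cdot)\big]\ \text{ on }\partial D.$$
*Then $\mathbb E\|u_\varepsilon-\bar u\|_{L^2(D')}\to0$ for every $D'\Subset D$.*

Nonresonance cannot be dropped. On a flat face with resonant normal, take $g$ to be a nonconstant tangentially invariant variable, and take $g=0$ elsewhere. Then $u_\varepsilon$ has no deterministic limit.

For the last results let $m=1$. We say a medium satisfies **(S)** if it and its adjoint have stationary mean-zero correctors $\phi_i$ and skew-symmetric flux correctors $\sigma_i$, square integrable together with their gradients, where
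$$\partial_k\sigma_{ijk}=e_j\cdot\big(a(e_i+\nabla\phi_i)-\bar ae_i\big).$$
This holds for periodic media and, when $d\ge3$, for the standard short-range random models [AKM, GNO2].

**Theorem 4 (effective surface laws).** *Let $D_-\Subset D$ be bounded $C^2$ open sets, with $D_-$ possibly empty, and let $D_+=D\setminus\overline{D_-}$. Assume that $S=\partial D_+$ is nonresonant, and let $\nu$ be its normal pointing into $D_+$. Let $a^\varepsilon=a_\pm(\cdot/\varepsilon)$ and $\bar a=\bar a_\pm$ on $D_\pm$, where $a_\pm$ satisfy (S) and need not be symmetric. For $f,f^*\in L^2(D)$, let $u_\varepsilon,\bar u,\bar v\in H^1_0(D)$ solve*
$$-\nabla\cdot a^\varepsilon\nabla u_\varepsilon=-\nabla\cdot\bar a\nabla\bar u=f,\qquad-\nabla\cdot\bar a^*\nabla\bar v=f^*.$$
*Then, in $L^1(\Omega)$,*
$$\int_Df^*\,\frac{u_\varepsilon-\bar u}\varepsilon\longrightarrow-\sum_\pm\int_{D_\pm}\mathsf B^\pm_{ijk}\,\partial_j\bar v\,\partial_{ik}\bar u-\int_S\mathcal K_{\nu(x)}(P_x,P_x^*).$$
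*Here $P_x,P_x^*$ are the piecewise linear tangent functions of $\bar u,\bar v$ at $x$. The tensors $\mathsf B^\pm$ and the bounded bilinear forms $\mathcal K_\nu$, given in (14), are deterministic and do not depend on the domains or the data.*

The surface term is the weak form of effective boundary data on $\partial D$, and of jumps in the solution and its flux across $\partial D_-$.

**Corollary 5.** *Let $a=a^*$ be a single medium satisfying (S). Let $D$ be a bounded $C^2$ or convex domain with nonresonant boundary. Put $\phi_n=n_i\phi_i$ and $\ell(n)=\mathbb E[\pi_n\phi_n]$.*

*(a) In the sense of Theorem 4, $(u_\varepsilon-\bar u)/\varepsilon$ converges to the $\bar a$-harmonic function with boundary data $-\ell(n)\,n\cdot\nabla\bar u$.*

*(b) Let $\bar\Lambda$ be a simple homogenized Dirichlet eigenvalue with normalized eigenfunction $\bar\psi$. The corresponding eigenvalue for $a(\cdot/\varepsilon)$ satisfies, in probability,*
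$$\frac{\Lambda_\varepsilon-\bar\Lambda}\varepsilon\longrightarrow-\int_{\partial D}\ell(n)\,(n\cdot\bar an)\,|\nabla\bar\psi|^2.$$

*(c) For nonresonant $n$, we have $\ell(n)+\ell(-n)<0$ unless $\phi_n=0$.*

In particular, the first eigenvalue of a ball has a strictly positive correction of order $\varepsilon$ whenever the corrector is nonzero.

**Scope.** The results give no convergence rates. In the periodic case, the mean in Theorem 3 is a mean over the phase, so the theorem does not replace the quantitative results above. Theorem 1 assumes joint stationarity along the interface, which [JR] does not need.

**Ideas.** The homogenization error need not be summable over dyadic scales. Measured in a weak norm against a scale-dependent effective tensor, however, it is always square summable. The Cauchy data of a solution behave like a martingale across scales, so this suffices. The mechanism is inspired by Dorronsoro's theorem [Do] and by Carleson conditions for elliptic measure [KP]. Theorem 2 is a finite-difference form of Hadamard's variational formula combined with stationarity. Theorems 3 and 4 use a surface version of two-scale convergence in the mean [BMW], with limits identified by Theorem 1.

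## 2. Proof of Theorem 1

Constants in this section depend only on $d,m,\lambda$. Solutions satisfy the Poincaré and Caccioppoli inequalities
$$c\operatorname{osc}_{x,r}u\le\|\nabla u\|_{x,r}\le C_c\operatorname{osc}_{x,2r}u.\tag{3}$$

The *Cauchy data* of a solution are
$$\Xi u=\big(\partial_1u,\dots,\partial_{d-1}u,(a\nabla u)e_d\big)\big|_\Gamma\in H^{-1/2}_{\rm loc}.$$
They are weakly continuous under weak $L^2$ convergence of gradients and fluxes. They take values in a space $\mathbb V$, which is $\mathbb R^{m\times d}$ in case (T). In case (D) the first $d-1$ columns vanish, and in case (N) the last one does.

For homogenized solutions we define $\Xi$ using $\bar a$. Then $\Xi:\mathcal P\to\mathbb V$ is an isomorphism, and we put $|P|=|\Xi P|$. We write $B_R^\pm=B_R\cap\{\pm x_d>0\}$ and $B'_R=B_R\cap\Gamma$. In cases (D) and (N), ignore the sign $-$.

### 2.1 A square-summable error

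**Lemma 6.** *There are random variables $\beta_k\ge0$ and $k_*<\infty$, and random tensors $A_k^\pm$, with $\sum_{k\ge0}\mathbb E\beta_k^2<\infty$ and $A_k^\pm\to\bar a_\pm$ almost surely, such that the following holds. For $k\ge k_*$ and $R=2^k$, we have $|A_k^\pm-\bar a_\pm|\le\lambda/2$, $|A_{k+1}^\pm-A_k^\pm|\le\beta_k$, and*
$$\Big|R^{-d}\int_{B_R^\pm}\zeta\cdot(a-A_k^\pm)\nabla u\Big|\le\beta_k\,R\|\nabla\zeta\|_\infty\|\nabla u\|_R\tag{4}$$
*for every solution $u$ in $B_R$ and every Lipschitz $\zeta$ on $B_R^\pm$ vanishing on $\partial B_R$. The function $\zeta$ need not vanish on $\Gamma$.*

*Proof.* Consider the sign $+$. Let $Gp=p+\nabla\phi^*_p$ be the corrected gradient for $a_+^*$. Put $Q=a_+^*G$, $Y=(G,Q)$ and $Y_s=e^{s\Delta}Y$. On $B_R^+$, with $t=x_d$, define
$$\begin{aligned}\varrho(x)={}&\frac1R\Big|\int_0^{t^2}\nabla Y_s(x)\,ds\Big|+|Y_{t^2}(x)-Y_{R^2}(0)|+t\,|(\nabla Y)_{t^2}(x)|\\&+|Y_{4R^2}(0)-Y_{R^2}(0)|+\mathbf 1_{t<1}|Y(x)|,\end{aligned}$$
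and let $b_R^2=R^{-d}\int_{B_R^+}\varrho^2$.

Let $\mu$ be the spectral measure of $Y$, which is finite. The first four terms of $\varrho$ are Fourier multipliers applied to $Y$. At frequency $\kappa$ they are bounded by $CR|\kappa|$ if $R|\kappa|\le1$, and by $C(1+t|\kappa|)^{-1}$ otherwise. Hence
$$\mathbb Eb_R^2\le C\int\min\{(R|\kappa|)^2,(R|\kappa|)^{-1}\}\,d\mu(\kappa)+\frac CR.$$
This is summable over $R=2^k$, $k\ge0$.

Fix $|p|=1$. For a row $F$ of $Gp$ and a row $H$ of $Qp$, set
$$\varphi=-\int_0^{t^2}\nabla\cdot F_s\,ds,\qquad\varsigma_{ij}=-\int_0^{t^2}(\partial_jH_{s,i}-\partial_iH_{s,j})\,ds.$$
The multipliers defining $\nabla\varphi,\nabla\varsigma,\varphi/t,\varsigma/t$ are bounded. So almost surely $\varphi$ and $\varsigma$ lie in $H^1(B_R^+)$ and vanish on $\Gamma$. Since $F$ is curl-free and $H$ is divergence-free, differentiation gives, row by row,
$$Gp=G_{R^2}(0)p+\nabla\varphi+O(\varrho),\qquad Qp=Q_{R^2}(0)p+\nabla\cdot\varsigma+O(\varrho).$$
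Also $|\varphi|+|\varsigma|\le CR\varrho$.

For $t>1$ we have $a\nabla u\cdot Gp=\nabla u\cdot Qp$. For $t<1$ the difference is $O(\varrho|\nabla u|)$. Multiply by a scalar $\zeta$ and integrate by parts in the terms containing $\varphi$ and $\varsigma$. There are no boundary terms. Because $a\nabla u$ is divergence-free and $\varsigma$ is skew, the derivative falls only on $\zeta$. We obtain
$$\Big|R^{-d}\int_{B_R^+}\zeta\,\big(a\nabla u\cdot G_{R^2}(0)p-\nabla u\cdot Q_{R^2}(0)p\big)\Big|\le Cb_RR\|\nabla\zeta\|_\infty\|\nabla u\|_R.$$

By the ergodic theorem, $Y_{R^2}(0)\to(I,\bar a_+^*)$ almost surely. For large $k$ define $(A_k^+)^*=Q_{R^2}(0)G_{R^2}(0)^{-1}$. The fourth term of $\varrho$ controls $A_{k+1}^+-A_k^+$. Take $\beta_k=Cb_{2^k}$, summed over the two signs. ∎

The lemma has the following consequence, almost surely.

**(W)** If $u_k$ are solutions in $B_{2^k}$ with $\|\nabla u_k\|_{2^k}$ bounded, then $((a-\bar a)\nabla u_k)(2^k\cdot)\rightharpoonup0$ in $L^2(B_1\cap U)$. Thus weak limits of the rescaled solutions solve the homogenized problem, and their Cauchy data converge weakly.

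Put $\gamma_k=\sum_{j\ge k}2^{k-j}\beta_j$. Put $\delta_k=\beta_k+\max_\pm|A_k^\pm-\bar a_\pm|$ for $k\ge k_*$, and $\delta_k=\infty$ otherwise. Then
$$\sum_k\mathbb E\gamma_k^2<\infty,\qquad\delta_k\to0\ \text{ almost surely}.\tag{5}$$

### 2.2 Two estimates for the Cauchy data

Let $L\ge2$ be a dimensional constant, fixed in §2.3. Let $\mathcal T$ be the set of functions on $\Gamma$ supported in $\overline{B'_L}$ with $C^{2d+5}$ norm at most $L$. Write $\psi_{x,r}=r^{1-d}\psi((\cdot-x)/r)$.

**Lemma 7.** *Let $\psi\in\mathcal T$ have integral zero. Let $k\ge k_*$ and $2^l\ge2L\,2^k$. Every solution $u$ in $B_{2^l}$ satisfies*
$$|\langle\Xi u,\psi_{0,2^k}\rangle|\le C(\gamma_k+2^{k-l})\max_{k\le j\le l}\|\nabla u\|_{2^j}.$$

*Proof.* Let $A=A_k^\pm$ on the two sides. Fix a unit element of $\mathbb V$ with columns $q_1,\dots,q_d$. We solve $\nabla\cdot A^*\nabla w=0$ in $U\setminus\Gamma$ with
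$$[w]=-q_d\psi,\qquad[(A^*\nabla w)e_d]=-\sum_{i<d}q_i\partial_i\psi.$$
In case (T), brackets denote the upper trace minus the lower trace. In the other cases they denote the upper trace, and we impose only the first condition for (D) and only the second for (N).

Take the Fourier transform along $\Gamma$. For each frequency $\kappa\ne0$, the resulting ODE problem has a unique decaying solution by Lax–Milgram. By scaling,
$$\hat w(\kappa,t)=\mathsf m(\kappa/|\kappa|,|\kappa|t)\,\hat\psi(\kappa).$$
Ellipticity excludes imaginary characteristic roots. So on each closed side $\mathsf m$ is smooth and decays exponentially with all its derivatives, uniformly in $A$.

On $|\kappa|\sim s$ we have $s^{|\alpha|}|\partial^\alpha\hat\psi|\le C\min(s,s^{-d-2})$ for $|\alpha|\le d+3$. The corresponding dyadic piece of $w$ therefore has $i$-th derivatives bounded by
$$Cs^{d-1+i}\min(s,s^{-d-2})(1+s|x|)^{-d-3}.$$
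Summing over dyadic $s$ gives
$$|\nabla^iw(x)|\le C(1+|x|)^{-d-i},\qquad i=0,1,2,\quad x\notin\Gamma.\tag{6}$$

Let $r=2^k$ and $w_r=r^{1-d}w(\cdot/r)$. Choose a cutoff $\chi=\sum_{j=k}^l\chi_j$ equal to $1$ on $B_{2^{l-1}}$. Here $\chi_j$ is supported in $B_{2^j}$, vanishes on $B_{2^{j-2}}$ for $j>k$, and satisfies $|\nabla\chi_j|\le C2^{-j}$.

On each side, test the equation for $u$ with $\chi w_r$ and the equation for $w_r$ with $\chi(u-c)$, where $c$ is optimal in $\operatorname{osc}_{2^l}u$. Subtract, and bound the terms containing $\nabla\chi$ by (6) and (3). This gives
$$q\cdot\langle\Xi u,\psi_{0,r}\rangle=\sum_{j=k}^l\int_{U\setminus\Gamma}\chi_j\nabla w_r\cdot(a-A)\nabla u+O\big(2^{k-l}\|\nabla u\|_{2^l}\big).$$
Apply (4) at scale $2^j$ with $\zeta=\chi_j\nabla w_r$. By (6), the $j$-th term is at most
$$C2^{k-j}\big(\beta_j+\max_\pm|A_j^\pm-A_k^\pm|\big)\|\nabla u\|_{2^j}\le C2^{k-j}\sum_{i=k}^j\beta_i\,\|\nabla u\|_{2^j}.$$
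Summing over $j$ proves the lemma. ∎

**Lemma 8.** *For each dyadic $\theta\le1/(4L)$ there is $\delta(\theta)>0$ with the following property. Suppose $\delta_k\le\delta(\theta)$, $R=2^k$, and $u$ is a solution in $B_R$. Let $\varphi\in\mathcal T$ have integral one, and define $P\in\mathcal P$ by $\Xi P=\langle\Xi u,\varphi_{0,\theta R}\rangle$. Then*
$$|P|\le C\|\nabla u\|_R,\qquad\operatorname{osc}_{2\theta R}(u-P)\le C\theta\|\nabla u\|_R,$$
*with $C$ independent of $\theta$.*

*Proof.* We use compactness, as in [AL]. Rescale so that $R=1$ and $\|\nabla u\|_1=1$.

A homogenized solution $\bar u$ with $\|\nabla\bar u\|_1\le1$ has bounded first and second derivatives on each side of $\Gamma$ in $B_{1/2}$. This follows by tangential differentiation and the equation, as in [JR, Lemma 2]. By Taylor's formula, $\bar u$ satisfies both estimates with some constant $C_0$.

Suppose the estimates fail with the constant $C_0+1$ along a sequence with $\delta_k\to0$. After subtracting constants, a subsequence of the solutions converges strongly in $L^2$ and weakly in $H^1$. By (4), the limit is a homogenized solution and the Cauchy data converge weakly. Since $\mathcal T$ is precompact in $H^{1/2}$, the functions $P$ also converge, along a further subsequence, to one associated with the limit. This is a contradiction. ∎

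Replacing $\omega$ by $\tau_x\omega$ gives both lemmas at a center $x\in\Gamma$, with $\gamma_k(x)$ and $\delta_k(x)$.

### 2.3 Approximate correctors

We use a tensor-product Daubechies wavelet basis on $\Gamma$ with compactly supported $C^{2d+5}$ generators [Da]. Let $\Pi_k$ be the orthogonal projection onto the approximation space of scale $2^k$. Let $\psi_I$, $I\in\mathcal I_k$, be the wavelets of scale $2^k$, normalized by $\|\psi_I\|_{L^2}^2=2^{k(d-1)}$. For $L$ large enough:

- $\Pi_kF(x)=\langle F,\varphi_{x,2^k}\rangle$ for some $\varphi\in\mathcal T$ of integral one, depending on $x$ and $k$. In particular $|\Pi_kF|\le C\mathcal MF$, where $\mathcal M$ is the uncentered maximal function on $\Gamma$.
- The wavelets are mutually orthogonal, and $\Pi_{k-1}F-\Pi_kF=\sum_{I\in\mathcal I_k}c_I(F)\psi_I$.
- Each $\psi_I$ is supported in a ball $I^*$ of diameter $L2^k$, and for fixed $k$ these balls have bounded overlap. For every $y\in I^*$ we have $c_I(F)=\langle F,\psi_{y,2^k}\rangle$ for some $\psi\in\mathcal T$ of integral zero.

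These formulas are local and apply to $F=\Xi u$.

**Proposition 9.** *Let $|P|=1$ and let $\theta$ be dyadic and sufficiently small. Almost surely there is an entire solution $u$ with $\limsup_{R\to\infty}\operatorname{osc}_R(u-P)\le C\theta$.*

*Proof.* Let $\mathcal E(k_0,K)$ be the event that some solution $u$ in $B_{2^K}$ satisfies
$$\operatorname{osc}_{2^k}(u-P)<C_*\theta\qquad\text{for all }k_0<k\le K,$$
with $C_*$ fixed below. It is measurable, since it suffices to use a countable dense set of boundary data. It decreases in $K$. On $\bigcap_K\mathcal E(k_0,K)$, estimate (3) and weak compactness produce the required entire solution. So it suffices to prove
$$\lim_{k_0\to\infty}\lim_{K\to\infty}\mathbb P(\mathcal E(k_0,K))=1.\tag{7}$$

*Step 1: the top scales.* Fix $J$ with $2^J\ge1/\theta$, and put $T=2^{K+J}$. Let $u$ be the solution in $B_{8T}$ equal to $P$ on $U\cap\partial B_{8T}$. Put $C_1=C_c(\operatorname{osc}_1P+1)$. Let $\mathcal H$ be the event that, for all $x\in B'_T$,
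$$|\Pi_K\Xi u(x)-\Xi P|\le\theta,\qquad\|\nabla u\|_{x,2^j}\le C_1\quad(K<j\le K+J+1).$$
By (W) and uniqueness for the homogenized problem, $T^{-1}u(T\cdot)\to P$ in $L^2$ almost surely, with weak convergence of the Cauchy data. By (3) and precompactness of the rescaled test functions, $\mathbb P(\mathcal H)\to1$ as $K\to\infty$ with $J$ fixed.

*Step 2: discarding large coefficients.* Let $\gamma_I^2$ be the mean of $\gamma_k^2$ over $I^*$. For $k_0<k\le K$, say that $I\in\mathcal I_k$ is *kept* if $I^*$ meets $B'_T$ and
$$|c_I(\Xi u)|\le C_2(\gamma_I+2^{k-K-J}),$$
with $C_2$ fixed below. Put $F=\sum_{I\text{ kept}}c_I(\Xi u)\psi_I$. Orthogonality and stationarity give
$$\mathbb E\|F\|_{L^2(\Gamma)}^2\le CT^{d-1}\Big(\sum_{k>k_0}\mathbb E\gamma_k^2+4^{-J}\Big).$$

Let $\mathcal G=\{y\in\Gamma:\sup_{k\ge k_0}\delta_k(y)\le\delta(\theta)\}$. Call $x\in B'_T$ *good* if
$$x\in\mathcal G,\qquad\mathcal M\mathbf 1_{B'_{2T}\setminus\mathcal G}(x)<\tfrac12,\qquad\sup_k|\Pi_kF(x)|\le\theta.$$
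By the maximal inequality, the expected fraction of $B'_T$ that is not good is at most
$$C\,\mathbb P\Big(\sup_{k\ge k_0}\delta_k>\delta(\theta)\Big)+C\theta^{-2}\Big(\sum_{k>k_0}\mathbb E\gamma_k^2+4^{-J}\Big).\tag{8}$$

*Step 3: nothing is discarded above a good point.* Assume $\mathcal H$ and let $x$ be good. We argue by downward induction on $k\in[k_0,K]$. The hypothesis, which holds for $k=K$, is
$$\|\nabla u\|_{x,2^j}\le C_1\qquad\text{for }k<j\le K+J+1.$$

Let $I\in\mathcal I_j$ with $k<j\le K$ and $x\in I^*$. More than half of $I^*$ lies in $\mathcal G$. By Chebyshev's inequality there is $y\in I^*\cap\mathcal G$ with $\gamma_j(y)\le2\gamma_I$. Since $|x-y|\le L2^j\le T/4$, the hypothesis gives $\|\nabla u\|_{y,2^i}\le CC_1$ for $j\le i\le K+J$. Lemma 7 at $y$ shows that $I$ is kept, provided $C_2$ is a large enough constant.

It follows that
$$\Pi_k\Xi u(x)-\Pi_K\Xi u(x)=\Pi_kF(x),$$
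so $|\Pi_k\Xi u(x)-\Xi P|\le2\theta$. Lemma 8 at $x$, with $R=2^k/\theta$, now gives
$$\operatorname{osc}_{x,2^{k+1}}(u-P)<C_*\theta$$
for a constant $C_*$. If $C_*\theta\le1$, then (3) gives $\|\nabla u\|_{x,2^k}\le C_1$. This closes the induction.

Thus on $\mathcal H$ every good $x$ satisfies $\tau_x\omega\in\mathcal E(k_0,K)$. Averaging over $x\in B'_T$ and using stationarity, we see that $1-\mathbb P(\mathcal E(k_0,K))$ is at most $\mathbb P(\mathcal H^c)$ plus (8). Let $K$, then $J$, then $k_0$ tend to infinity. By (5), this proves (7). ∎

### 2.4 Conclusion

Apply Proposition 9 to a basis of $\mathcal P$. Almost surely, for every small dyadic $\theta$, there is a linear family $u_P^\theta$ of entire solutions such that, for large $r$,
$$\operatorname{osc}_r(u_P^\theta-P)\le C\theta|P|,\qquad c|P|\le\|\nabla u_P^\theta\|_r\le C|P|.\tag{9}$$
The second estimate follows from the first and (3).

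Define $\operatorname{Exc}^\theta$ using this family. Apply Lemma 8 to $u-u_{P'}^\theta$, with $P'$ optimal at scale $R$, and replace the resulting $P$ by $u_P^\theta$. By (9) and (3),
$$\operatorname{Exc}^\theta_{\theta R}u\le C\theta\operatorname{Exc}^\theta_Ru$$
for all large dyadic $R$. Fix $\theta$ with $C\theta\le\theta^\alpha$. Iteration gives excess decay with exponent $\alpha$. Hence every entire solution with $\|\nabla u\|_R=o(R^\alpha)$ has the gradient of some $u_P^\theta$.

In particular, for $\theta'<\theta$ we have $\nabla u_P^{\theta'}=\nabla u^\theta_{P(\theta')}$, and $P(\theta')$ is bounded by (9). Let $P_0$ be a limit point of $P(\theta')$ as $\theta'\to0$. Then
$$\limsup_R\operatorname{osc}_R(u^\theta_{P_0}-P)\le C\theta'|P|+C|P_0-P(\theta')|,$$
so the left side vanishes. This proves existence in (a). An entire solution with $\operatorname{osc}_Ru\to0$ has the gradient of some $u_P^\theta$, and (9) forces $P=0$. This proves uniqueness.

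The family $u_P$ satisfies (9) for every small $\theta$, so the same argument gives the excess decay in (b), and hence (c).

Finally, let $P_r$ be optimal at scale $r$. By (9), $|P_r-P_{r'}|\le C\operatorname{Exc}_{r'}u$ for $r\le r'\le2r$, and $|P_R|\le C\|\nabla u\|_R$. Summing over dyadic scales gives $|P_r|\le C\|\nabla u\|_R$, and with it the Lipschitz estimate. ∎

## 3. Proof of Theorem 2

Only stationarity, symmetry and (1) are used here, so we write $a$ for $a(\cdot/\varepsilon)$ and $v$ for $v_\varepsilon$.

Fix a large cube $\square\Supset D$. Let $(f_i)$ be the orthonormal trigonometric basis of $L^2(\square;\mathbb R^m)$, extended by zero, with frequencies $\kappa_i$. Put
$$\mu_i=(1+|\kappa_i|)^{-d-1},\qquad\|z\|_*=\sum_i\mu_i\Big|\int z\cdot f_i\Big|.$$
Note that $\sum\mu_i<\infty$. For open sets $V\Subset V'\Subset\square$ and $\rho<\operatorname{dist}(V,\partial V')$, mollification at scale $\rho$ gives
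$$\|z\|_{L^2(V)}\le\rho\|\nabla z\|_{L^2(V')}+C\rho^{-d-1}\|z\|_*.\tag{10}$$

Suppose that $z$ satisfies Caccioppoli's inequality $\|\eta\nabla z\|_{L^2}\le C\||z|\nabla\eta\|_{L^2}$ for all $\eta\in C_c^\infty(V')$. Then
$$\|z\|_{H^1(V)}\le C\|z\|_*.\tag{11}$$
Indeed, let $V_s$ be the $s$-neighborhood of $V$. For small $s<t$, estimate (10) with $\rho=c(t-s)$ gives
$$\|z\|_{L^2(V_s)}\le\tfrac12\|z\|_{L^2(V_t)}+C(t-s)^{-d-1}\|z\|_*.$$
The standard iteration absorbs the first term. One more use of Caccioppoli's inequality gives (11).

**Step 1: graph domains.** Let $O=\{x_d>\psi(x')\}$ with $\psi$ Lipschitz, and let $O_h=O+he_d$ for $0<h\le1$. Let $\mathsf R$ and $\mathsf R_h$ be the Dirichlet solution operators on $O$ and $O_h$, in the completions of $C_c^\infty$ under $\|\nabla\cdot\|_{L^2}$. Extend functions by zero. Integration along vertical lines shows that this norm controls $L^2$ norms on bounded sets.

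Let $f\in L^2(\square)$ be deterministic. Since $a$ is symmetric and $O_h\subset O$,
$$\lambda\int_{O\setminus O_h}|\nabla\mathsf Rf|^2\le\int a\nabla(\mathsf Rf-\mathsf R_hf)\cdot\nabla(\mathsf Rf-\mathsf R_hf)=\int f\cdot\mathsf Rf-\int f\cdot\mathsf R_hf.$$
By stationarity, $\mathbb E\int f\cdot\mathsf R_hf=\mathbb E\int f^h\cdot\mathsf Rf^h$, where $f^h=f(\cdot+he_d)$. With $z=\mathsf R(f+f^h)$, the expectation of the right side is therefore
$$\mathbb E\int(f-f^h)\cdot z\le h\|f\|_{L^2}\,\mathbb E\|\nabla z\|_{L^2}.$$
Hence
$$\mathbb E\int_{O\setminus O_h}|\nabla\mathsf Rf|^2\le Ch\|f\|_{L^2}^2.\tag{12}$$

**Step 2: localization.** A cutoff creates a random right-hand side, to which (12) does not apply. We handle it by duality.

Cover $\partial D$ by finitely many balls $B_\rho$ such that, in the concentric ball $B_{5\rho}\Subset\square$, the domain $D$ agrees with a rotated graph domain $O$. Let
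$$E=\{x\in D\cap B_\rho:\operatorname{dist}(x,\partial D)<h\}.$$
For small $h$ we have $E\subset O\setminus O_{Ch}$. Take $\chi\in C_c^\infty(B_{3\rho})$ equal to $1$ on $B_{2\rho}$. Then $\chi v=\mathsf R(\chi f)+\mathsf RF$, where
$$F(\varphi)=\int a(v\otimes\nabla\chi)\cdot\nabla\varphi-a\nabla v\cdot(\varphi\otimes\nabla\chi).$$
The energy estimate gives $|F(\varphi)|\le C\|f\|_{L^2}\|\varphi\|_{H^1(B_{3\rho}\setminus B_{2\rho})}$, with deterministic $C$.

For $\Theta\in L^2(E)$ let $z=-\mathsf R(\nabla\cdot\Theta)$. It satisfies Caccioppoli's inequality in $B_{4\rho}\setminus\overline{B_\rho}$. By symmetry and (11),
$$\int\Theta\cdot\nabla\mathsf RF=F(z)\le C\|f\|_{L^2}\|z\|_*=C\|f\|_{L^2}\sum_i\mu_i\Big|\int\Theta\cdot\nabla\mathsf Rf_i\Big|.$$
Therefore
$$\|\nabla v\|_{L^2(E)}\le\|\nabla\mathsf R(\chi f)\|_{L^2(E)}+C\|f\|_{L^2}\sum_i\mu_i\|\nabla\mathsf Rf_i\|_{L^2(E)}.$$
All the data on the right are deterministic. Minkowski's inequality and (12) bound the second term of (2) for small $h$. For the remaining $h$, use the energy estimate.

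**Step 3: the conormal derivative.** For Lipschitz $\varphi$, test the equation with $\varphi\,(1-\operatorname{dist}(\cdot,\partial D)/h)_+$. This gives
$$|\langle\partial_av,\varphi\rangle|^2\le C\|\varphi\|_{L^2(\partial D)}^2\liminf_{h\to0}\frac1h\int_{\{\operatorname{dist}<h\}}|\nabla v|^2.$$
Fatou's lemma completes the proof of (2).

**Step 4: $L^2$ data.** Let $v^i\in H_0^1(D)$ be the solution with right-hand side $f_i$. If $u$ is $a$-harmonic with trace $g\in H^{1/2}(\partial D)$, then $\int_Du\cdot f_i=-\int_{\partial D}\partial_av^i\cdot g$. Extend $u$ by zero. By (11), for $D'\Subset D$,
$$\|u\|_{H^1(D')}\le C(D')\,\mathcal C_\varepsilon\|g\|_{L^2(\partial D)},\qquad\mathcal C_\varepsilon=\sum_i\mu_i\|\partial_av^i\|_{L^2(\partial D)}.\tag{13}$$
By (2), $\mathbb E\mathcal C_\varepsilon^2\le C$. This gives the extension to $L^2$ data. ∎

## 4. Proof of Theorem 3

### 4.1 Half-space limits

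Let $N\in L^2(\Omega;\mathbb R^m)$, and let $W$ be a random element of $H^1_{\rm loc}(\mathbb R^d;\mathbb R^m)$. Call $(W,N)$ *$n$-admissible* if, almost surely, $W=0$ on $\{y\cdot n>0\}$, $\int_{B_R}|\nabla W|^2=O(R^{d+1})$ as $R\to\infty$, and
$$\int a\nabla W\cdot\nabla\varphi=\int_{n^\perp}N(\tau_z\omega)\cdot\varphi(z)\,dz\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).$$

**Lemma 10.** *Let $n$ be nonresonant and let $(W,N)$ be $n$-admissible. Then $W=u_P$, where $(\bar a\nabla P)n=\mathbb EN$. In particular, $\mathbb EN$ determines the pair.*

*Proof.* By Theorem 1(c), $W=u_P$ for a possibly random $P$. Test with $R^{1-d}\varphi(\cdot/R)$ for dyadic $R\to\infty$. By (W), the left side tends almost surely to $(\bar a\nabla P)n\cdot\int_{n^\perp}\varphi$. By the mean ergodic theorem along $n^\perp$, the right side tends to $\mathbb EN\cdot\int_{n^\perp}\varphi$ in $L^2(\Omega)$. This identifies $P$. Finally, $W$ determines $N$. ∎

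Consider a Lipschitz chart $s\mapsto(s,\psi(s))$. For $t\in\mathbb R^{d-1}$ put
$$z_\varepsilon(s,t)=\Big(t,\frac{\psi(s+\varepsilon t)-\psi(s)}\varepsilon\Big),\qquad z(s,t)=(t,\nabla\psi(s)\cdot t).$$
By Rademacher's theorem, $z_\varepsilon\to z$ for almost every $s$.

**Lemma 11.** *Suppose $F_\varepsilon\rightharpoonup F$ in $L^2(ds\otimes\mathbb P)$. Then for each $t$, locally in the chart,*
$$F_\varepsilon(s+\varepsilon t,\tau_{z_\varepsilon(s,t)}\omega)\rightharpoonup F(s,\tau_{z(s,t)}\omega).$$

*Proof.* The pairing with a test function $\Psi$ equals $\int\mathbb E[F_\varepsilon(s+\varepsilon t,\omega)\Psi(s,\tau_{-z_\varepsilon}\omega)]\,ds$. The first factor converges weakly to $F$. The second converges strongly, since the action on $L^2(\Omega)$ is unitary and strongly continuous. ∎

Let $v_\varepsilon$ be as in Theorem 2, extended by zero. Let $Z_\varepsilon$ be arbitrary random variables with $|Z_\varepsilon|\le1$. They will turn weak convergence into convergence in $L^1(\Omega)$. For $x\in\partial D$ define
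$$W_\varepsilon(x,\omega,y)=\varepsilon^{-1}(Z_\varepsilon v_\varepsilon)(x+\varepsilon y,\tau_{-x/\varepsilon}\omega),\qquad N_\varepsilon(x,\omega)=(Z_\varepsilon\partial_av_\varepsilon)(x,\tau_{-x/\varepsilon}\omega).$$

**Proposition 12.** *Let $D$ be any bounded Lipschitz domain. Every sequence $\varepsilon\to0$ has a subsequence along which $\mathbb EZ_\varepsilon\to\bar Z$, $N_\varepsilon\rightharpoonup N$ in $L^2(\partial D\times\Omega)$, and $W_\varepsilon\rightharpoonup W$ in $L^2(\partial D\times\Omega;H^1(B_R))$ for every $R$. For almost every $x$, the pair $(W(x),N(x))$ is $n(x)$-admissible and $\mathbb EN(x)=\bar Z\,\partial_{\bar a}\bar v(x)$. Moreover, for every $R$,*
$$\int_{\partial D}\mathbb E\Big[|N|^2+R^{-d}\int_{B_R}|\nabla W|^2\Big]\le C\|f\|_{L^2}^2.$$

*Proof.* The bound for $N_\varepsilon$ is (2). By Fubini and (2),
$$\int_{\partial D}\mathbb E\int_{B_R}|\nabla W_\varepsilon|^2\le C\varepsilon^{-d}(\varepsilon R)^{d-1}\,\mathbb E\int_{\{\operatorname{dist}<\varepsilon R\}}|\nabla v_\varepsilon|^2\le CR^d\|f\|_{L^2}^2.$$
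Each $W_\varepsilon$ vanishes on a fixed fraction of $B_1$, so Poincaré's inequality bounds its $H^1(B_R)$ norm. This gives the weak limits and the stated estimate. Multiplying the estimate by $R^{-1}$ and summing over dyadic $R\ge1$ gives the growth condition almost everywhere.

The indicator of $\{x+\varepsilon y\in D\}$ converges almost everywhere to that of $\{y\cdot n(x)<0\}$. So $W$ vanishes on the exterior half-space.

In a chart with area element $\mathsf J=(1+|\nabla\psi|^2)^{1/2}$, Green's formula for $v_\varepsilon$ reads
$$\int a(\tau_y\omega)\nabla W_\varepsilon\cdot\nabla\varphi\,dy=\int(\mathsf JN_\varepsilon)(s+\varepsilon t,\tau_{z_\varepsilon}\omega)\cdot\varphi(z_\varepsilon)\,dt+O\Big(\varepsilon\int|f(x+\varepsilon y)||\varphi(y)|\,dy\Big).$$
The last term is $O(\varepsilon^{1/2})$ in $L^2(\partial D)$. By Lemma 11 and dominated convergence in $t$, the first term on the right converges weakly to $\int_{n(x)^\perp}N(x,\tau_z\omega)\cdot\varphi(z)\,dz$. Using a countable dense set of $\varphi$ proves admissibility.

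Finally, for smooth $\varphi$,
$$\int_{\partial D}\mathbb EN_\varepsilon\cdot\varphi=\mathbb E\Big[Z_\varepsilon\int_D\big(a(\cdot/\varepsilon)\nabla v_\varepsilon\cdot\nabla\varphi-f\cdot\varphi\big)\Big].$$
The inner integral is bounded and converges almost surely to $\int_{\partial D}\partial_{\bar a}\bar v\cdot\varphi$. This identifies $\mathbb EN$. ∎

### 4.2 Proof of (a)

Let $n$ be nonresonant and $p\in\mathbb R^m$. Let $D$ be a unit cube with a face of outer normal $n$, centered at $x_0$. Choose $c$ with $(\bar a(c\otimes n))n=p$. Let $\bar v$ be $((x-x_0)\cdot n)c$ times a fixed cutoff around $x_0$, and put $f=-\nabla\cdot\bar a\nabla\bar v$. Then $\partial_{\bar a}\bar v=p$ on a fixed part of the face.

Proposition 12 with $Z_\varepsilon=1$ gives, at almost every point of that part, an $n$-admissible pair with $\mathbb EN=p$. By Lemma 10 this pair is independent of the point and linear in $p$. Define $\pi_np=N$. The estimate in Proposition 12 gives
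$$\mathbb E|N|^2+R^{-d}\,\mathbb E\int_{B_R}|\nabla W|^2\le C|p|^2,$$
uniformly in $n$ and $R$.

Let $n_j\to n$, all nonresonant. By these bounds the corresponding pairs have weak limit points. Each is $n$-admissible with mean $p$: write $n_j^\perp$ as the image of $n^\perp$ under rotations tending to the identity, and use strong continuity of the action. Lemma 10 gives $\pi_{n_j}p\rightharpoonup\pi_np$. ∎

### 4.3 Proof of (b)

By (a), $\bar g$ is measurable and lies in $L^2(\partial D)$. For $f\in L^2(D)$ put
$$X_\varepsilon(f)=\int_{\partial D}\partial_av_\varepsilon\cdot g(x,\tau_{x/\varepsilon}\omega)-\int_{\partial D}\partial_{\bar a}\bar v\cdot\bar g.$$
Take $Z_\varepsilon=\operatorname{sgn}X_\varepsilon(f)$. By Proposition 12 and Lemma 10, every subsequential limit is $N(x)=\bar Z\,\pi_{n(x)}\partial_{\bar a}\bar v(x)$. Therefore
$$\mathbb E|X_\varepsilon(f)|=\int_{\partial D}\mathbb E[N_\varepsilon\cdot g]-\mathbb EZ_\varepsilon\int_{\partial D}\partial_{\bar a}\bar v\cdot\bar g\longrightarrow0.$$
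Also $\mathbb E|X_\varepsilon(f)|\le C\|f\|_{L^2}\|g\|_{L^2}$ by (2).

Apply (10) to the difference of an $a(\cdot/\varepsilon)$-harmonic and an $\bar a$-harmonic function. Do this first for $H^{1/2}$ data, expressing $\|\cdot\|_*$ by Green's formula, and then pass to $L^2$ data using (13). This gives, for small $\rho$,
$$\mathbb E\|u_\varepsilon-\bar u\|_{L^2(D')}\le C\rho\|g\|_{L^2}+C\rho^{-d-1}\sum_i\mu_i\,\mathbb E|X_\varepsilon(f_i)|.$$
Let $\varepsilon\to0$, using dominated convergence in $i$, and then let $\rho\to0$. ∎

## 5. Effective laws of order $\varepsilon$

Below, $a,\bar a,\phi,\sigma$ refer to the medium on the relevant side of the surface. For a unit vector $\nu$ and $t\ne0$, define the random vectors
$$\Phi_i(\nu,t)=\mathbf 1_{|t|<1}\big[(1-|t|)(a-\bar a)e_i+\operatorname{sgn}(t)(\phi_ia-\sigma_i)\nu\big],$$
using the medium $a_{\operatorname{sgn}t}$. Let $\Sigma_\nu$ be the infinite circular cylinder with axis $\mathbb R\nu$ and cross-section of unit area. Define
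$$\begin{aligned}\mathsf B_{ijk}&=\mathbb E\big[(e_j+\nabla\phi_j^*)\cdot(\phi_ia-\sigma_i)e_k\big],\\ \mathcal K_\nu(P,P^*)&=\mathbb E\int_{\Sigma_\nu\cap U}\nabla u^*_{P^*}(y)\cdot\Phi_i(\nu,y\cdot\nu)(\tau_y\omega)\,\partial_iP(y)\,dy.\end{aligned}\tag{14}$$
Here $u^*_{P^*}$ is given by Theorem 1 for the coefficient $a^*_\pm$ on $\{\pm y\cdot\nu>0\}$. We use case (T) on $\partial D_-$, and case (D) with $U=\{y\cdot\nu>0\}$ on $\partial D$.

### 5.1 Proof of Theorem 4

**Step 1: the two-scale identity.** By classical regularity for transmission problems, $\bar u,\bar v\in H^2(D_\pm)$. Let $\mathsf d$ be the signed distance to $S$, positive in $D_+$. Put
$$\eta=\min(|\mathsf d|/\varepsilon,1),\qquad w=u_\varepsilon-\bar u-\varepsilon\eta\,\phi_i\,\partial_i\bar u\in H^1_0(D),$$
with stationary fields evaluated at $x/\varepsilon$. The usual computation, using the skew symmetry of $\sigma_i$, gives $-\nabla\cdot a^\varepsilon\nabla w=\nabla\cdot F_\varepsilon$, where
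$$\begin{aligned}F_\varepsilon&=(1-\eta)(a-\bar a)\nabla\bar u+\varepsilon(\phi_ia-\sigma_i)\nabla(\eta\,\partial_i\bar u)\\&=\varepsilon\eta(\phi_ia-\sigma_i)\nabla\partial_i\bar u+\Phi_i(\nabla\mathsf d,\mathsf d/\varepsilon)\,\partial_i\bar u.\end{aligned}\tag{15}$$
The function $\bar u$ is deterministic and $\int_{\{|\mathsf d|<\varepsilon\}}|\nabla\bar u|^2\le C\varepsilon$. So (S) gives $\mathbb E\|\nabla w\|_{L^2}^2\le C\varepsilon$.

Let $v_\varepsilon\in H_0^1(D)$ solve $-\nabla\cdot(a^\varepsilon)^*\nabla v_\varepsilon=f^*$. The same argument yields
$$\mathbb E\int_D|\nabla v_\varepsilon-(e_j+\nabla\phi_j^*)\partial_j\bar v|^2\le C\varepsilon.\tag{16}$$

Testing the equation for $w$ with $v_\varepsilon$ gives
$$\int f^*\frac{u_\varepsilon-\bar u}\varepsilon=\int f^*\eta\phi_i\partial_i\bar u-\int\eta\nabla v_\varepsilon\cdot(\phi_ia-\sigma_i)\nabla\partial_i\bar u-\mathcal L_\varepsilon,$$
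where $\mathcal L_\varepsilon=\varepsilon^{-1}\int\nabla v_\varepsilon\cdot\Phi_i\,\partial_i\bar u$. By the mean ergodic theorem and (16), the first integral on the right tends to $0$ in $L^1(\Omega)$, and the second tends to $\sum_\pm\int_{D_\pm}\mathsf B_{ijk}^\pm\partial_j\bar v\,\partial_{ik}\bar u$. It remains to identify the limit of $\mathcal L_\varepsilon$.

**Step 2: the flat solutions.** Almost surely, an entire solution $W$ of a flat problem satisfies
$$\|\nabla W-(e_i+\nabla\phi_i)\partial_iP\|_R\to0\quad\Longrightarrow\quad\nabla W=\nabla u_P.\tag{17}$$
Indeed, the ergodic theorem gives $\nabla W(R\cdot)\rightharpoonup\nabla P$. Then $\operatorname{osc}_R(W-P)\to0$ by compact embedding, and Theorem 1(a) applies.

Consider random functions that are stationary along $\nu^\perp$, supported in a bounded slab, and zero on $\nu^\perp$ in case (D). Complete this space under the energy $\mathbb E\int_{\Sigma_\nu\cap U}|\nabla\cdot|^2$. Lax–Milgram gives an element $w_P$ with $-\nabla\cdot a\nabla w_P=\nabla\cdot(\Phi_i\partial_iP)$ and energy at most $C|P|^2$. By (15) in the flat geometry, and by (17),
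$$u_P=P+\min(|y\cdot\nu|,1)\,\phi_i\partial_iP+w_P.\tag{18}$$
The hypothesis of (17) holds because the squared norm there has expectation $O(1/R)$, which is summable over dyadic $R$. The same applies to the adjoint. Hence $|\mathcal K_\nu(P,P^*)|\le C|P||P^*|$.

**Step 3: blow-up.** Let $|Z_\varepsilon|\le1$, and pass to a subsequence with $\mathbb EZ_\varepsilon\to\bar Z$. For $x\in S$ put
$$\hat Z_\varepsilon(x,\omega)=Z_\varepsilon(\tau_{-x/\varepsilon}\omega),\qquad G_\varepsilon(x,\omega,y)=(Z_\varepsilon\nabla v_\varepsilon)(x+\varepsilon y,\tau_{-x/\varepsilon}\omega).$$
In a chart, $\hat Z_\varepsilon(s+\varepsilon t,\tau_{z_\varepsilon}\omega)=\hat Z_\varepsilon(s,\omega)$. By Lemma 11, every weak limit is invariant along the tangent plane. Nonresonance gives $\hat Z_\varepsilon\rightharpoonup\bar Z$.

By the trace theorem, $\nabla\bar v(x+\varepsilon y)\to\nabla P_x^*(y)$ in $L^2(S\times B_R)$, with functions extended by zero outside their domains. By (16) and Fubini, $G_\varepsilon$ is bounded in $L^2(S\times\Omega\times B_R)$, and every weak limit $G$ satisfies
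$$\int_S\mathbb E\int_{B_R}\big|G-\bar Z(e_j+\nabla\phi_j^*)\partial_jP_x^*\big|^2\le CR^{d-1}.$$
Passing to the limit in the equation shows that $G(x,\omega,\cdot)$ is the gradient of an entire solution of the flat adjoint problem. Summing over dyadic $R$ and applying (17) gives $G=\bar Z\,\nabla u^*_{P_x^*}$. The case $Z_\varepsilon=1$ also shows that this field is measurable in $x$.

**Step 4: the layer term.** Let $\mathsf p$ be the nearest-point projection onto $S$. For vector-valued $\Psi\in L^2(S\times(-1,1)\times\Omega)$ put
$$\mathcal J_\varepsilon(\Psi)=\frac1\varepsilon\,\mathbb E\int_{\{|\mathsf d|<\varepsilon\}}Z_\varepsilon\nabla v_\varepsilon(X)\cdot\Psi\big(\mathsf p(X),\mathsf d(X)/\varepsilon,\tau_{X/\varepsilon}\omega\big)\,dX.$$
By (16), $|\mathcal J_\varepsilon(\Psi)|\le C\|\Psi\|_{L^2}$. If $\Psi\in C_c(S\times(-1,1);L^2(\Omega))$, then
$$\mathcal J_\varepsilon(\Psi)=\int_S\mathbb E\int_{\Sigma_{\nu(x)}}G_\varepsilon(x,\omega,y)\cdot\Psi(x,y\cdot\nu(x),\tau_y\omega)\,dy+o(1).$$
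To see this, substitute $X=x+\varepsilon y$ and $\omega\mapsto\tau_{x/\varepsilon}\omega$. For fixed $X$, the contributing points $x$ fill an area $\varepsilon^{d-1}(1+o(1))$. They satisfy $x=\mathsf p(X)+O(\varepsilon)$ and $(X-x)\cdot\nu(x)=\mathsf d(X)+O(\varepsilon^2)$.

By Step 3 and density, $\mathcal J_\varepsilon(\Psi)$ converges for every $\Psi\in L^2$ to the same expression with $G$ in place of $G_\varepsilon$. Choose
$$\Psi(x,t)=\Phi_i(\nu(x),t)\,\partial_iP_x(t\nu(x)).$$
Replacing $\nabla\bar u$ in $\mathcal L_\varepsilon$ by its one-sided traces costs $O(\varepsilon^{1/2})$ in $L^1(\Omega)$. Hence
$$\mathbb E[Z_\varepsilon\mathcal L_\varepsilon]\to\bar Z\,\mathcal L,\qquad\mathcal L:=\int_S\mathcal K_{\nu(x)}(P_x,P_x^*).$$
Taking $Z_\varepsilon=\operatorname{sgn}(\mathcal L_\varepsilon-\mathcal L)$ gives $\mathbb E|\mathcal L_\varepsilon-\mathcal L|\to0$. ∎

### 5.2 Proof of Corollary 5

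**(a)** In both classes of domains, $\bar u\in H^2(D)$. Use the first line of (15) with $\eta\equiv1$. Then $w$ has trace $-\varepsilon\phi_n\,n\cdot\nabla\bar u$, and Green's formula gives
$$\frac1\varepsilon\int_Df^*w=-\int_D\nabla v_\varepsilon\cdot(\phi_ia-\sigma_i)\nabla\partial_i\bar u+\int_{\partial D}\partial_av_\varepsilon\,\phi_n\,n\cdot\nabla\bar u.$$
The first integral on the right tends to $\int\mathsf B_{ijk}\partial_j\bar v\,\partial_{ik}\bar u$, by the corrector convergence recalled in §1.1. For $\xi\in\mathbb R^d$, symmetry of $a$ and integration by parts give
$$\mathsf B_{ijk}\xi_i\xi_j\xi_k=\mathbb E[\phi_\xi\,(\nabla\cdot\sigma_\xi)\cdot\xi]-\mathbb E[\nabla\phi_\xi\cdot\sigma_\xi\xi]=0.$$
Since $\bar v\in H_0^1(D)$, that limit vanishes.

By §4.3, the boundary integral tends in $L^1(\Omega)$ to $\int_{\partial D}\partial_{\bar a}\bar v\;\ell(n)\,n\cdot\nabla\bar u$. By Green's formula, this is the pairing of $f^*$ with the stated $\bar a$-harmonic function. Also $\int f^*\phi_i\partial_i\bar u\to0$, which proves (a).

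**(b)** The solution operators on $L^2(D)$ are self-adjoint and converge in norm almost surely [JKO]. Take $f=\bar\psi$, so that $\bar u=\bar\psi/\bar\Lambda$. The Kato–Temple estimate for an isolated simple eigenvalue gives, for small $\varepsilon$,
$$\Lambda_\varepsilon^{-1}-\bar\Lambda^{-1}=\int\bar\psi\,(u_\varepsilon-\bar u)+O\big(\|u_\varepsilon-\bar u\|_{L^2}^2\big).$$

Let $w$ be the cut-off error of §5.1, Step 1; the estimates there need only $\bar u\in H^2$ and a Lipschitz boundary. Then $\varepsilon^{-1/2}w$ is bounded in $L^2(\Omega;H_0^1(D))$. By (a), its pairing with any fixed function tends to $0$ in $L^1(\Omega)$. Compactness of $H_0^1\subset L^2$ gives $\mathbb E\|w\|_{L^2}=o(\varepsilon^{1/2})$. So the remainder above is $o(\varepsilon)$ in probability, and (a) with $f^*=\bar\psi$ gives the formula.

**(c)** We use an energy identity known in the periodic case [MV]. On $U=\{y\cdot n<0\}$ take $P=y\cdot n$ and $\chi=(1+y\cdot n)_+$. By (18),
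$$u_P=y\cdot n+\phi_n-\vartheta,\qquad\vartheta=\chi\phi_n-w_P.$$
The function $\vartheta$ is $a$-harmonic with finite energy $\mathsf E_n=\mathbb E\int_{\Sigma_n\cap U}a\nabla\vartheta\cdot\nabla\vartheta$. Testing with tangential cutoffs shows that it is orthogonal to $w_P$ for this energy. Hence
$$\begin{aligned}\mathsf E_n&=\mathbb E\int_{\Sigma_n\cap U}\big(a(n+\nabla\phi_n)-a\nabla u_P\big)\cdot\nabla(\chi\phi_n)\\&=\mathbb E\big[\phi_n\,n\cdot a(n+\nabla\phi_n)\big]-(n\cdot\bar an)\,\ell(n).\end{aligned}$$
The first term on the last line is odd in $n$. Therefore
$$(n\cdot\bar an)\big(\ell(n)+\ell(-n)\big)=-\mathsf E_n-\mathsf E_{-n}.$$
If $\mathsf E_n=0$, then $\phi_n$ is invariant along $n^\perp$. By nonresonance it equals its mean, which is zero. ∎
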